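\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\IS}{\textnormal{\textsc{Irregularity Strength}}}
\newcommand{\LW}{\textnormal{\textsc{Level Weighting}}}
\newcommand{\NMTS}{\textnormal{\textsc{NMTS}}}
\newcommand{\twoV}{\textnormal{2\textsc{-Visits}}}
\newcommand{\val}{\operatorname{val}}

\title{Hardness and Approximability of the\\ Irregularity Strength of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{irregularity strength} $s(G)$ of a graph [Chartrand et al., 1988~\cite{Chartrand}] is the least $k$ such that the edges can be given weights from $\{1,\ldots,k\}$ with no two vertices receiving the same total weight. The complexity of computing it has remained open, with NP-hardness known only for variants [Bensmail, TCS 2022~\cite{Bensmail}]. In this work we prove that deciding whether $s(G)\le k$ is NP-complete for every fixed $k\ge 2$, even for connected graphs. The proof transfers to graphs a padding technique developed for finite Pinwheel Scheduling [Kanellopoulos et al., ICALP 2026~\cite{Source}]. We then use a quantitative form of the same reduction to show that, for some $\varepsilon>0$, approximating $s(G)$ within a factor of $1+\varepsilon$ is NP-hard even for connected graphs of bounded degree. Lastly, we prove that $s(G)$ is always within a constant factor of the elementary counting lower bound, and obtain a polynomial-time constant-factor approximation for all graphs.
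\end{abstract}

\section{Introduction}

Every simple graph with at least two vertices has two vertices of equal degree, but a multigraph need not. Chartrand, Jacobson, Lehel, Oellermann, Ruiz and Saba~\cite{Chartrand} asked in 1988 how far the edges of a given graph must be multiplied to make all degrees distinct. The smallest maximum multiplicity that suffices is the irregularity strength $s(G)$. The parameter has since been bounded in general~\cite{AignerTriesch,KKP,Nierhoff}, studied on trees~\cite{BohmanKravitz} and regular graphs~\cite{FaudreeLehel}, and varied in many ways, including the local version behind the 1-2-3 Conjecture~\cite{KLT}.

The basic algorithmic question, whether $s(G)$ can be computed in polynomial time, has not been answered. Bensmail~\cite{Bensmail} studied it in 2022, proved that two close variants are NP-hard, and suggested that the original problem is hard as well. To the best of our knowledge it has remained open, both for fixed $k$ and when $k$ is part of the input. The difficulty is that \emph{all} pairs of vertices compete for sums. If $s(G)\le k$, then at most $kj$ vertices have degree between $1$ and $j$. For fixed $k$, a reduction therefore cannot repeat a small gadget many times. It has to spread the gadgets over different degrees by adding edges, and these edges offer new ways to change the sums.

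Our way around this comes from scheduling. Kanellopoulos, Mitropoulos, Pergaminelis and Tolias~\cite{Source} proved that \twoV, a finite version of Pinwheel Scheduling, is strongly NP-complete even when no deadline occurs more than twice. They start from a matching problem on distinct numbers and pad it with two copies of each deadline in a long range, which forces the occupied positions to be consecutive. An irregular weighting has the same structure: the sum of a vertex $v$ is a position that no other vertex may take, and $k\deg(v)$ is its deadline. We use this correspondence to settle the complexity of $s(G)$.

\subsection{Related Work}\label{subsec:related}

Aigner and Triesch~\cite{AignerTriesch} and Nierhoff~\cite{Nierhoff} proved that $s(G)\le n-1$ for every graph with $n\ge4$ vertices and finite strength. For minimum degree $d\ge1$ and finite strength, Kalkowski, Karo\'nski and Pfender~\cite{KKP} proved $s(G)\le 6\lceil n/d\rceil$. Przyby{\l}o and Wei~\cite{PrzybyloWei} confirmed asymptotically the bound $n/d+O(1)$, conjectured for regular graphs by Faudree and Lehel~\cite{FaudreeLehel}. These bounds can be far from $s(G)$ when the degrees are spread out, so they do not give a constant-factor approximation in general.

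Known hardness results change the requirement on the vertices. If only \emph{adjacent} vertices need different sums, deciding whether weights $1$ and $2$ suffice is NP-complete by Dudek and Wajc~\cite{DudekWajc}, even for cubic graphs~\cite{Dehghan}; see Madarasi and Simon~\cite{MadarasiSimon} for recent work on this version. The closest work to ours is that of Bensmail~\cite{Bensmail}. He proves NP-hardness for the \emph{distant} irregularity strength, where only vertices within a given distance need different sums, and for the \emph{multiset} irregularity strength, where vertices need different multisets of incident weights.

We borrow three ideas from Section~3 of~\cite{Source}, which builds on~\cite{kVisits}. The first is to pad with repeated deadlines until the positions they occupy form an interval. The second is to start from the distinct-number matching problem of Hulett, Will and Woeginger~\cite{HWW} and use dummy elements for the numbers it omits. The third is to enforce only inequalities and let a tight total sum turn them into equalities. What is new here is that padding vertices come with edges. The padding must be realized as a simple graph whose edges cannot be used to alter the sums of the encoded instance.

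\subsection{Our Contributions}

We answer the complexity question for every value of $k$, and determine the approximability of $s(G)$ up to the value of the constant. The main results are the following.
\begin{enumerate}
\item For every fixed $k\ge2$, deciding whether $s(G)\le k$ is NP-complete for connected graphs (Section~\ref{sec:fixed}). The case $k=1$ is trivial.
\item There is an $\varepsilon>0$ for which approximating $s(G)$ within $1+\varepsilon$ is NP-hard for connected graphs of bounded degree (Section~\ref{sec:degree}). On these graphs, even an additive error linear in the number of vertices is NP-hard to achieve.
\item There is a polynomial-time $324$-approximation for all graphs of finite strength (Section~\ref{sec:approx}). It is a degree-sensitive adaptation of the algorithm of~\cite{KKP}.
\end{enumerate}

\begin{figure}[ht]
\[
\left.
\begin{array}{rl}
\text{\NMTS\ (distinct)} & \xrightarrow{\ \text{Lem.~\ref{lem:nmts}}\ }\\[6pt]
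\text{Cubic independent set (gap)} & \xrightarrow{\ \text{Lem.~\ref{lem:is-yes},~\ref{lem:is-no}}\ }
\end{array}
\right\}\ \LW\ \xrightarrow{\ \text{Thm.~\ref{thm:main-reduction}}\ }\ \IS
\]
\caption{The reductions of Section~\ref{sec:fixed} (top) and Section~\ref{sec:degree} (bottom).}
\label{fig:map}
\end{figure}

Both hardness proofs pass through an auxiliary problem, \LW, in which the sum of a vertex can be shifted and ranges of sums can be given capacities (Figure~\ref{fig:map}). In Section~\ref{sec:fixed} we show that an ordinary graph can simulate both features. The simulation tolerates a small increase of the maximum weight, and Section~\ref{sec:degree} relies on this. Section~\ref{sec:approx} is independent of the reductions. We have not optimized any of the constants.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]$ for $[1,b]$. All graphs are finite and simple, and input graphs have at least one edge. The maximum degree of $G$ is $\Delta(G)$ and its independence number is $\alpha(G)$.

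\subsection{Problem Definitions}

\begin{definition}[\IS]
A \emph{$k$-weighting} of a graph $G$ is a map $w\colon E(G)\to[k]$. The \emph{sum} of a vertex $v$ is $\sigma(v)=\sum_{e\ni v}w(e)$, and $w$ is \emph{irregular} if all sums are distinct. The least $k$ for which an irregular $k$-weighting exists is $s(G)$, with $s(G)=\infty$ if there is none. Given $G$ and $k$, the \IS\ problem asks whether $s(G)\le k$.
\end{definition}

The problem is in NP, since a weighting is a certificate. A graph with an isolated edge or with two isolated vertices has infinite strength; all other graphs have finite strength (see Theorem~\ref{thm:approx}).

\begin{definition}[\NMTS]
Given sets $A,B,T$ of $m$ positive integers each, \textnormal{\textsc{Numerical Matching with Target Sums}} $(\NMTS)$ asks whether they can be enumerated as $a_1,\ldots,a_m$, $b_1,\ldots,b_m$ and $t_1,\ldots,t_m$ so that $a_i+b_i=t_i$ for all $i\in[m]$.
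\end{definition}

The next problem is the intermediate step of both reductions.

\begin{definition}[\LW]\label{def:LW}
An instance consists of
\begin{itemize}
\item integers $k\ge2$ and $h\ge1$, written in unary;
\item a graph $H$ with at most $kh$ vertices, none of them isolated;
\item an integer \emph{offset} $o(v)\ge0$ for each vertex, with $o(v)+\deg_H(v)\le h$;
\item \emph{capacities} $c_1,\ldots,c_h\in[0,k]$.
\end{itemize}
For an integer $K\ge k$ and a $K$-weighting of $H$, the \emph{value} and \emph{level} of a vertex $v$ are
\[
\val(v)=K\,o(v)+\sigma(v)\qquad\text{and}\qquad \lceil \val(v)/K\rceil=o(v)+\lceil\sigma(v)/K\rceil\in[h].
\]
The weighting has \emph{overflow at most $\xi$} if each level $\ell\in[h]$ contains at most $c_\ell+\xi$ vertices. A \emph{solution} is a $k$-weighting (so $K=k$) with overflow $0$ in which all values are distinct.
\end{definition}

\subsection{Synopsis of key previous results}

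Our reductions start from the following two theorems.

\begin{theorem}[Hulett et al. 2008~\cite{HWW}]\label{thm:HWW}
\NMTS\ is NP-complete even if the $3m$ numbers are pairwise distinct and bounded by a polynomial in $m$.
\end{theorem}

\begin{theorem}[Chleb\'ik and Chleb\'ikov\'a 2006~\cite{Chlebik}; see also~\cite{AlimontiKann}]\label{thm:gapIS}
There is a constant $\gamma\in(0,1)$ such that, given a $3$-regular graph $\Gamma$ with $n$ vertices and $t\in[n]$, it is NP-hard to distinguish $\alpha(\Gamma)\ge t$ from $\alpha(\Gamma)\le t-\gamma n$.
\end{theorem}

We also need a sufficient condition for a sequence to be the degree sequence of a graph.

\begin{theorem}[Zverovich and Zverovich 1992~\cite{ZZ}]\label{thm:ZZ}
A sequence of $N$ positive integers with even sum, maximum $a$ and minimum $b$ is the degree sequence of a simple graph if $N\ge(a+b+1)^2/(4b)$.
\end{theorem}

\begin{remark}\label{rem:connected}
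The Havel--Hakimi algorithm finds such a graph in polynomial time. If $b\ge2$, it can be made connected by a standard switching. Take an edge $uv$ on a cycle and an edge $u'v'$ in another component, and replace them with $uu'$ and $vv'$. This keeps all degrees and merges the two components.
\end{remark}

The last ingredient is a form of the counting bound of~\cite{Chartrand}. Let $n_j$ be the number of vertices with degree in $[j]$, and put $L(G)=\max_{j\ge1}\lceil n_j/j\rceil$.

\begin{observation}\label{obs:count}
$s(G)\ge L(G)$, because these $n_j$ vertices need distinct sums in $[j\cdot s(G)]$.
\end{observation}

\section{Hardness of \IS\ relative to maximum weight}\label{sec:fixed}

In this section we prove NP-completeness for every fixed $k\ge2$. The idea is to pad the graph with $k$ vertices of each degree in a long initial range. This fixes the total amount by which these vertices fall short of their deadlines. We then arrange the edges so that the whole amount is used up inside the padding.

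\begin{example}
Let $k=2$ and suppose that $G$ has two vertices of each of the degrees $1,2,3,4$. Their deadlines are $2,2,4,4,6,6,8,8$. In an irregular $2$-weighting their sums must be $1,\ldots,8$, so in each pair one vertex meets its deadline and the other falls short by $1$. Let $X$ contain the four vertices of degree at most $2$ and $Y$ the other four. Each set falls short by $2$ in total. If all neighbors of $X$ lie in $Y$, then the edges from $X$ already account for the entire shortfall of $Y$. Every other edge at $Y$ must then have weight $2$.
\end{example}

Edges of forced weight let us shift the sum of a vertex by a chosen multiple of $k$, which is the role of the offsets in \LW. We first show that offsets and capacities suffice to encode \NMTS.

\subsection{From \NMTS\ to \LW}

\begin{lemma}\label{lem:nmts}
Fix $k\ge2$. From an \NMTS\ instance as in Theorem~\ref{thm:HWW} with $\sum A+\sum B=\sum T$, one can construct in polynomial time a \LW\ instance with parameter $k$ such that:
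\begin{enumerate}
\item if the \NMTS\ instance is a yes-instance, then the \LW\ instance has a solution;
\item if some $k$-weighting has overflow $0$, then the \NMTS\ instance is a yes-instance.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the largest input number, $q=kp$ and $h=4q(m+1)$. For each $i\in[m]$, the graph $H$ has vertices $u_i,v_i,z_i$, with $q$ paths of length two between $u_i$ and $z_i$ and another $q$ between $v_i$ and $z_i$. Number the middle vertices of all paths by $r\in[2qm]$. The offsets and capacities are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|l|}
\hline
Vertex & Degree & Offset & Possible levels & Levels of capacity $1$\\
\hline
$u_i$ & $q$ & $0$ & $[1,q]$ & $p+a$, for $a\in A$\\
$v_i$ & $q$ & $q$ & $[q+1,2q]$ & $q+p+b$, for $b\in B$\\
$z_i$ & $2q$ & $2q$ & $[2q+1,4q]$ & $4q-t$, for $t\in T$\\
middle vertex $r$ & $2$ & $4q+2r-2$ & $[4q+2r-1,4q+2r]$ & $4q+2r$\\
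\hline
\end{tabular}
\end{center}
All other levels have capacity $0$. Since $2p\le q$, the levels in the last column lie in the corresponding ranges. Also $|V(H)|=3m+2qm\le kh$.

(1) Suppose that $a_i+b_i=t_i$ for all $i$. As $q\le k(p+a_i)\le kq$, we can weight the $q$ edges at $u_i$ so that $\sigma(u_i)=k(p+a_i)$. Likewise we arrange $\sigma(v_i)=k(p+b_i)$. Weight the second edge of each path so that the middle vertex has sum $k+1$. Then
\[
\sigma(z_i)=2q(k+1)-k(2p+a_i+b_i)=k(2q-t_i).
\]
Every vertex is now alone in a level of capacity $1$, so this is a solution.

(2) Consider a $k$-weighting with overflow $0$. The $m$ vertices $u_i$ lie in different levels of capacity $1$ within $[1,q]$. Hence their levels are $p+a_i$ for an enumeration $a_1,\ldots,a_m$ of $A$. In the same way, $v_i$ and $z_i$ have levels $q+p+b_i$ and $4q-t_i$ for enumerations of $B$ and $T$. Each middle vertex is in the higher of its two possible levels, so its sum is at least $k+1$. Adding the weights of the $2q$ paths at $z_i$ gives
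\[
2q(k+1)\le\sigma(u_i)+\sigma(v_i)+\sigma(z_i)\le k(p+a_i)+k(p+b_i)+k(2q-t_i).
\]
The right side equals $2q(k+1)+k(a_i+b_i-t_i)$. Thus $a_i+b_i\ge t_i$ for all $i$, and $\sum A+\sum B=\sum T$ forces equality for all $i$.
\end{proof}

\subsection{From \LW\ to \IS}

The next theorem is the main technical step of the paper. We draw its first consequence here and prove it in Section~\ref{subsec:proof}.

\begin{theorem}[Main reduction]\label{thm:main-reduction}
From a \LW\ instance $(k,h,H,o,c)$ one can construct in polynomial time a connected graph $G$ and a positive integer $Q$ with the following properties.
\begin{enumerate}
\item[(a)] If the instance has a solution, then $s(G)=k$.
\item[(b)] Let $K=(1+\varepsilon)k$ be an integer, with $0\le\varepsilon\le1$. If $s(G)\le K$, then $H$ has a $K$-weighting with overflow at most $3\sqrt{\varepsilon}\,kQ$.
\item[(c)] If $k\ge3$, then $Q=160(h+1)$, $\Delta(G)\le162(h+1)$ and $|V(G)|\le163(h+1)k$.
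\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fixed}
For every fixed $k\ge2$, deciding whether a connected graph $G$ has $s(G)\le k$ is NP-complete.
\end{theorem}

\begin{proof}
Take an \NMTS\ instance as in Theorem~\ref{thm:HWW}. We may assume $\sum A+\sum B=\sum T$, since otherwise the answer is no. Apply Lemma~\ref{lem:nmts} and then Theorem~\ref{thm:main-reduction}. A yes-instance gives $s(G)=k$ by (a). Conversely, if $s(G)\le k$, then (b) with $\varepsilon=0$ gives a $k$-weighting of $H$ with overflow $0$, so we started from a yes-instance.
\end{proof}

Taking $k=2$ gives the following.

\begin{corollary}\label{cor:fixed}
Unless $\mathrm{P}=\mathrm{NP}$, \IS\ has no XP algorithm parameterized by $k$, and $s(G)$ cannot be approximated in polynomial time within a factor smaller than $3/2$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main-reduction}}\label{subsec:proof}

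We construct $G$ in four steps and then verify (a) and (b) in separate lemmas. Put $g=2h+2$.

\paragraph{Step 1: Blockers.}
For each $\ell\in[h]$, add $k-c_\ell$ isolated edges to $H$. One end of each, called a \emph{blocker}, has offset $\ell-1$. The other end, its \emph{mirror}, has offset $h+\ell-1$. Add also an isolated vertex $v^*$, whose offset is $g-1$ or $g$ and is chosen in Step~4. Call the resulting graph $F$, and define values and levels in $F$ as in Definition~\ref{def:LW}. Under every weighting of $F$, the blockers added for $\ell$ lie in level $\ell$. Moreover,
\[
|V(F)|\le3kh+1\qquad\text{and}\qquad o(v)+\deg_F(v)\le g\quad\text{for all }v\in V(F).
\]

\paragraph{Step 2: The padding.}
If $k\ge3$, let $R=J=0$. If $k=2$, let $R=2g+1$ and $J=g(2g+1)$. In both cases
\begin{equation}\label{eq:RJ}
\binom R2=J\binom k2 .
\end{equation}
Put $D=40g+10J$ and $Q=2D+J$. Add three sets of vertices, with the following prescribed degrees:
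\begin{itemize}
\item $X=\{x_{i,j}: i\in[D],\ j\in[0,k-1]\}$, where $x_{i,j}$ has degree $i$;
\item $Y=\{y_{i,j}: i\in[1-J,D],\ j\in[0,k-1]\}$, where $y_{i,j}$ has degree $D+J+i$;
\item $Z=\{z_0,\ldots,z_{R-1}\}$, where every vertex has degree $|Y|$.
\end{itemize}
Thus $X\cup Y$ has exactly $k$ vertices of each degree in $[Q]$. Join $x_{i,j}$ to $y_{i',j}$ for all $i'\in[D+1-i,D]$, and join every vertex of $Z$ to all of $Y$. The vertices of $X\cup Z$ now have their prescribed degrees, and $y_{i,j}$ has $\max(i,0)$ neighbors in $X$.

The set $Z$ is nonempty only for $k=2$, where it allows $Y$ to be large enough for the next step. Specifically, $|Y|=k(D+J)$ satisfies
\begin{equation}\label{eq:room}
Q+g\le|Y|\qquad\text{and}\qquad Q+g\le 3|Y|/k .
\end{equation}
For $k\ge3$ this follows from $2D+g\le3D$, and for $k=2$ from $g\le J$.

\paragraph{Step 3: Offsets.}
Order $Y$ cyclically. Take the vertices $v$ of $F$ one at a time, and join $v$ to the next $Q+o(v)$ vertices of $Y$, continuing from where the previous vertex stopped. Call these the \emph{offset edges}. By~\eqref{eq:room} no edge is repeated, and the number of offset edges at any vertex of $Y$ is at most
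\[
\left\lceil\frac{|V(F)|\,(Q+g)}{|Y|}\right\rceil\le\left\lceil\frac{3(3kh+1)}{k}\right\rceil\le9h+2\le5g .
\]
The prescribed degree of $v\in V(F)$ is its current degree $Q+o(v)+\deg_F(v)$.

\paragraph{Step 4: Completing the degrees.}
Choose $o(v^*)\in\{g-1,g\}$ so that the sum of all prescribed degrees is even. For $y\in Y$, let $r(y)$ be the number of edges that $y$ still lacks. Then $\sum_y r(y)$ is even. Not counting its edges to $X$, each $y$ needs between $D$ and $D+J$ edges. Of these, $R\le3g$ go to $Z$ and at most $5g$ are offset edges. Hence
\[
0.8D\le D-8g\le r(y)\le D+J\le1.1D .
\]
The maximum $a$ and minimum $b$ of the numbers $r(y)$ therefore satisfy
\[
\frac{(a+b+1)^2}{4b}\le\frac{(2.3D)^2}{3.2D}<2D\le|Y| .
\]
By Theorem~\ref{thm:ZZ} and Remark~\ref{rem:connected}, we can find a connected simple graph on $Y$ with degrees $r(y)$. Adding its edges completes $G$.

\medskip
The graph $G$ is simple, since no earlier edge lies inside $Y$. It is connected, since every vertex outside $Y$ has a neighbor in $Y$. The construction takes time polynomial in $k$ and $h$. For $k\ge3$ we have $Q=80g$, $\Delta(G)\le Q+g=81g$ and $|V(G)|\le kQ+3kh+1$, which gives (c).

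\begin{lemma}\label{lem:complete}
If the \LW\ instance has a solution, then $s(G)=k$.
\end{lemma}

\begin{proof}
The graph $G$ has $k$ leaves, so $s(G)\ge k$.

We first extend the solution to $F$. Level $\ell\in[h]$ consists of $k$ values, and $H$ uses at most $c_\ell$ of them. Weight the $k-c_\ell$ isolated edges added for $\ell$ so that their blockers take distinct unused values. The value of a mirror is that of its blocker plus $kh$, and $\val(v^*)=k\,o(v^*)>2kh$. So the vertices of $F$ have distinct values in $[kg]$.

Give all other edges of $G$ weight $k$, with two exceptions.
\begin{itemize}
\item The edge $x_{i,j}\,y_{D+1-i,j}$ gets weight $k-j$, for all $i\in[D]$ and $j\in[0,k-1]$.
\item If $k=2$, use~\eqref{eq:RJ} to partition the $J$ vertices $y_{i,1}$ with $i\le0$ into sets $Y_0,\ldots,Y_{R-1}$ with $|Y_r|=r$. The edges from $z_r$ to $Y_r$ get weight $1$.
\end{itemize}
Each vertex of $X\cup Y$ with degree $d$ and second index $j$ now has sum $kd-j$. These sums are exactly the elements of $[kQ]$. A vertex $v\in V(F)$ has sum $kQ+\val(v)$, so these sums are distinct and lie in $[kQ+1,k(Q+g)]$. Finally, if $k=2$, the vertices $z_r$ have the distinct sums $2|Y|-r$, and
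\[
2|Y|-r\ge4D+4J-2g>4D+2J+2g=2(Q+g)
\]
because $J>2g$. The weighting is irregular.
\end{proof}

For (b), fix an irregular $K$-weighting $w$ of $G$, where $K=(1+\varepsilon)k$. The \emph{shortfall} of an edge is $\delta(e)=K-w(e)\ge0$. The shortfall of a vertex is $\delta(v)=\sum_{e\ni v}\delta(e)=K\deg_G(v)-\sigma(v)$, and $\delta(S)=\sum_{v\in S}\delta(v)$ for a vertex set $S$.

\begin{lemma}[Tightness]\label{lem:tight}
The total shortfall $P$ of the offset edges is at most $\varepsilon k^2Q^2$.
\end{lemma}

\begin{proof}
The $kQ$ vertices of $X\cup Y$ have distinct positive sums, and there are $k$ of each degree in $[Q]$. Hence
\begin{equation}\label{eq:upper}
\delta(X)+\delta(Y)\le Kk\,\frac{Q(Q+1)}2-\frac{kQ(kQ+1)}2=Q\binom k2+\varepsilon k^2\,\frac{Q(Q+1)}2 .
\end{equation}
Vertices of equal degree have distinct nonnegative shortfalls. Applying this to the $D$ degree classes of $X$ and to $Z$ gives
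\begin{equation}\label{eq:lower}
\delta(X)\ge D\binom k2\qquad\text{and}\qquad\delta(Z)\ge\binom R2=J\binom k2 .
\end{equation}
The edges at $X$, the edges at $Z$ and the offset edges form three disjoint sets, and each of these edges has an end in $Y$. So $\delta(Y)\ge\delta(X)+\delta(Z)+P$, that is,
\[
P\le\bigl(\delta(X)+\delta(Y)\bigr)-2\delta(X)-\delta(Z).
\]
Substitute~\eqref{eq:upper} and~\eqref{eq:lower}. The multiples of $\binom k2$ cancel because $Q=2D+J$, leaving $P\le\varepsilon k^2Q(Q+1)/2\le\varepsilon k^2Q^2$.
\end{proof}

\begin{lemma}\label{lem:sound}
The restriction of $w$ to $H$ has overflow at most $3\theta$, where $\theta=\sqrt{\varepsilon}\,kQ$.
\end{lemma}

\begin{proof}
Compute values and levels from the restriction of $w$ to $F$. For $v\in V(F)$, let $\pi(v)$ be the total shortfall of the offset edges at $v$. The sum of $v$ in $G$ is
\[
KQ+\val(v)-\pi(v).
\]
By Lemma~\ref{lem:tight}, $\sum_v\pi(v)\le\theta^2$, so at most $\theta$ vertices have $\pi(v)>\theta$. This also holds when $\theta=0$.

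Fix $\ell\in[h]$. A vertex of level $\ell$ with $\pi(v)\le\theta$ has its sum in $G$ among the $K+\lfloor\theta\rfloor$ integers from $K(Q+\ell-1)+1-\lfloor\theta\rfloor$ to $K(Q+\ell)$. Sums in $G$ are distinct, so level $\ell$ contains at most $K+2\theta$ vertices of $F$. It contains $k-c_\ell$ blockers. The number of vertices of $H$ in it is therefore at most $c_\ell+\varepsilon k+2\theta\le c_\ell+3\theta$.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} give (a) and (b), and Theorem~\ref{thm:main-reduction} follows.

\section{Hardness of \IS\ relative to maximum degree}\label{sec:degree}

The graphs of Theorem~\ref{thm:fixed} have large degrees. This is unavoidable for fixed $k$, since $s(G)\le k$ implies $|V(G)|\le k\Delta(G)+1$. In this section we let $k$ grow and keep the degrees bounded. By Theorem~\ref{thm:main-reduction}(c), it is enough to find hard instances of \LW\ with a constant number of levels.

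\subsection{From independent sets to \LW}

Let $\Gamma$ be a $3$-regular graph with vertex set $[n]$, and let $t\in[n]$. Put $k=48n$ and $h=8$. Obtain $H$ from $\Gamma$ by replacing every edge with two paths of length two. The $n$ \emph{original} vertices have degree $6$ and get offset $0$, so their levels lie in $[6]$. The $3n$ \emph{middle} vertices have degree $2$ and get offset $6$, so their levels are $7$ or $8$. The capacities are
\[
(c_1,\ldots,c_8)=(k,\ 0,\ 0,\ 0,\ 0,\ n-t,\ 0,\ k).
\]
The original vertices in level $1$ will represent the independent set.

\begin{lemma}\label{lem:is-yes}
If $\alpha(\Gamma)\ge t$, then this instance has a solution.
\end{lemma}

\begin{proof}
Let $S$ be an independent set with $|S|=t$, and define
\[
\beta(x)=\begin{cases}7n+x,& x\in S,\\ k-3n-x,& x\notin S.\end{cases}
\]
We treat the edges $xy$ of $\Gamma$ one at a time, with $x<y$, and choose a number $d\in[3n]$ for each. On the two paths replacing $xy$, both edges at $y$ get weight $\beta(y)$, and the edges at $x$ get weights $\beta(x)+d$ and $\beta(x)-d$. All these weights lie in $[k]$. The two middle vertices get the sums $\beta(x)+\beta(y)\pm d$. Fewer than $3n$ middle vertices were treated earlier, and each shares a sum with one of the new two for at most one $d$. So we can choose $d$ to keep the sums of all middle vertices distinct.

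At least one of $x,y$ is outside $S$, and $\beta\ge7n+1$ everywhere. Each middle vertex therefore has sum at least $(k-4n)+(7n+1)-3n=k+1$ and lies in level $8$. An original vertex $x$ has sum $6\beta(x)$, and these sums are distinct. If $x\in S$, then $6\beta(x)\le48n=k$, so $x$ lies in level $1$. If $x\notin S$, then $6\beta(x)\ge6k-24n>5k$, so $x$ lies in level $6$. Levels $1$, $6$ and $8$ contain $t$, $n-t$ and $3n$ vertices, within their capacities.
\end{proof}

\begin{lemma}\label{lem:is-no}
If $H$ has a $K$-weighting with overflow at most $\xi$ for some $K\ge k$, then $\alpha(\Gamma)\ge t-6\xi$.
\end{lemma}

\begin{proof}
Levels $2,\ldots,6$ contain at most $n-t+5\xi$ vertices in total. So the set $S$ of original vertices in level $1$ has size at least $t-5\xi$. Suppose that $xy$ is an edge of $\Gamma$ inside $S$. The four edges replacing it have total weight at most $\sigma(x)+\sigma(y)\le2K$. One of its two middle vertices thus has sum at most $K$ and lies in level $7$. That level contains at most $\xi$ vertices, so $S$ spans at most $\xi$ edges of $\Gamma$. Deleting one end of each leaves an independent set of size at least $t-6\xi$.
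\end{proof}

\subsection{Hardness of approximation}

\begin{theorem}\label{thm:gap}
There is a constant $\varepsilon>0$ such that, given a connected graph $G$ with $\Delta(G)\le1458$ and an integer $k\ge|V(G)|/1467$, it is NP-hard to distinguish $s(G)=k$ from $s(G)>(1+\varepsilon)k$.
\end{theorem}

\begin{proof}
Let $\gamma$ and $(\Gamma,t)$ be as in Theorem~\ref{thm:gapIS}, and put $\varepsilon=\bigl(\gamma/(2\cdot10^6)\bigr)^2$. Apply Theorem~\ref{thm:main-reduction} to the instance above. Since $h=8$, part (c) gives $Q=1440$, $\Delta(G)\le1458$ and $|V(G)|\le1467k$.

If $\alpha(\Gamma)\ge t$, then $s(G)=k$ by Lemma~\ref{lem:is-yes} and part (a). Suppose now that $s(G)\le(1+\varepsilon)k$. Part (b) with $K=\lfloor(1+\varepsilon)k\rfloor$ gives a $K$-weighting of $H$ with overflow at most $\xi=3\sqrt\varepsilon\cdot48n\cdot1440$. We have $6\xi=1244160\sqrt\varepsilon\,n<\gamma n$, so Lemma~\ref{lem:is-no} gives $\alpha(\Gamma)>t-\gamma n$. Hence $\alpha(\Gamma)\le t-\gamma n$ implies $s(G)>(1+\varepsilon)k$.
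\end{proof}

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, \IS\ has no XP algorithm parameterized by the maximum degree. Under the same assumption, even for connected graphs of bounded degree, $s(G)$ has no PTAS and cannot be estimated in polynomial time with additive error $o(|V(G)|)$.
\end{corollary}

\section{A constant-factor approximation for \IS}\label{sec:approx}

In this section we show that the gap in Theorem~\ref{thm:gap} cannot be made arbitrarily large unless $\mathrm{P}=\mathrm{NP}$. We follow the method of Kalkowski, Karo\'nski and Pfender~\cite{KKP}, which reserves two possible sums for each processed vertex. Our addition is a local count. If all weights are within a constant factor of each other, a vertex of degree $d$ can collide only with vertices of degree $O(d)$, and there are only $O(d\,L(G))$ of those.

\begin{theorem}\label{thm:approx}
Let $G$ have no isolated edge and at most one isolated vertex. Then
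\[
L(G)\le s(G)\le324\,L(G),
\]
and an irregular $324L(G)$-weighting can be found in polynomial time.
\end{theorem}

\begin{proof}
The lower bound is Observation~\ref{obs:count}. An isolated vertex is the only vertex with sum $0$, so we may discard it. Write $L=L(G)$ and $M=81L$. Partition the nonnegative integers into the \emph{pairs} $\{2aM+b,\ (2a+1)M+b\}$, where $a\ge0$ and $b\in[0,M-1]$.

Start with weight $2M$ on every edge and process the components one at a time. In each component choose an edge $uv$. Process the other vertices in non-increasing order of distance from $\{u,v\}$, and then process $u$ and $v$ together. Every vertex other than $u,v$ has an unprocessed neighbor when its turn comes.

After a vertex is processed, it \emph{reserves} the pair containing its sum, and its sum stays in that pair from then on. While processing a vertex $x$, we may change an edge $xy$ as follows.
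\begin{itemize}
\item If $y$ is unprocessed, we may add any integer in $[0,M]$ to its weight.
\item If $y$ is processed, we may \emph{switch} it: add $M$ or subtract $M$, whichever moves the sum of $y$ to the other element of its pair.
\end{itemize}
Each edge undergoes each kind of change at most once, so all weights stay in $[M,4M]$.

Call an integer \emph{blocked} if it belongs to a reserved pair. For every $d\ge1$,
\begin{equation}\label{eq:blocked}
\text{at most $10Ld$ integers in $[4Md]$ are blocked.}
\end{equation}
Indeed, if the pair of $y$ meets $[4Md]$, then $M\deg(y)\le\sigma(y)\le4Md+M$, so $\deg(y)\le5d$. There are at most $5Ld$ such vertices, and each blocks two integers.

\emph{A vertex $x\notin\{u,v\}$.} Let $d=\deg(x)$, and suppose that $x$ has $b$ processed neighbors, so $b<d$. Switches allow $b+1$ sums at $x$, forming a progression with difference $M$. The other edges can add any integer in $[0,(d-b)M]$. Together they allow $Md+1$ consecutive sums, all in $[4Md]$. By~\eqref{eq:blocked} one of these is not blocked, and we choose it.

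\emph{The vertices $u$ and $v$.} Assign each neighbor of $u$ or $v$, other than $u$ and $v$ themselves, to one of the two that it is adjacent to, splitting the common neighbors as evenly as possible. Let $u$ receive $b_u$ neighbors and $v$ receive $b_v$. Then $b_u+1\ge\deg(u)/2$ and $b_v+1\ge\deg(v)/2$. Also $b_u+b_v\ge1$, because the component has at least three vertices. We switch only edges from $u$ or $v$ to their assigned neighbors, so the switches do not interfere with each other. By also adding $\tau\in[0,M-1]$ to the weight of $uv$, we can obtain the sums
\[
\sigma(u)=u_0+\tau+iM\qquad\text{and}\qquad\sigma(v)=v_0+\tau+jM
\]
for any $i\in[0,b_u]$ and $j\in[0,b_v]$, where $u_0$ and $v_0$ are fixed.

Choose $\tau,i,j$ independently and uniformly. Then $\sigma(u)$ is uniform on a set of at least $M\deg(u)/2$ integers in $[4M\deg(u)]$. By~\eqref{eq:blocked} it is blocked with probability at most $20/81$, and the same holds for $\sigma(v)$. One of $i,j$ has at least two possible values, so $\sigma(u)=\sigma(v)$ with probability at most $1/2$. Since $40/81+1/2<1$, some choice gives two distinct unblocked sums. We find it by trying all triples. These two sums never change again.

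Every vertex ends in a pair that no earlier vertex had reserved. The only vertices that can share a pair are the last two of a component, and their sums differ. The final weighting is therefore irregular, with maximum weight at most $4M=324L$. Since $L\le|V(G)|$, all steps take polynomial time.
\end{proof}

\begin{corollary}
The irregularity strength has a polynomial-time $324$-approximation on graphs of finite strength.
\end{corollary}

\section{Conclusion}

Computing the irregularity strength is NP-hard, and it stays so if either the maximum weight or the maximum degree is a suitable constant. Bounding both bounds the size of every yes-instance. The degree sequence determines $s(G)$ up to a constant factor whenever it is finite, but no polynomial-time algorithm can bring that factor arbitrarily close to $1$ unless $\mathrm{P}=\mathrm{NP}$.

A natural open question is the best approximation ratio, which we have only placed between $3/2$ and $324$. We expect the upper bound to be far from the truth.

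Another question concerns sparse graphs. Our padding needs many different degrees, and it says nothing about trees or subcubic graphs. Regular graphs are also out of its reach, since all their vertices have the same deadline.

Finally, it would be interesting to treat the total version of the problem~\cite{Baca}, in which vertices also carry weights. There a vertex of $X$ can absorb its own shortfall, so the proof of Lemma~\ref{lem:tight} does not apply as it stands.

\end{document}
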